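\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\pd}{\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
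\DeclareMathOperator{\Imag}{Im}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[MHD equilibria via scalar Lagrangians]{Stepped-pressure MHD equilibria\\ in toroidal domains via scalar Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Enciso, Luque and Peralta-Salas that a nondegenerate Beltrami field on an analytic toroidal domain extends to a piecewise smooth MHD equilibrium with any number of pressure jumps. The original proof runs two different Newton schemes, one to cross an interface and one to find the next interface. We show that both steps are instances of one Euler--Lagrange equation for a scalar function on the two-torus, which we solve in full by Moser's method. We also find that the matrix condition in the definition of nondegeneracy always holds, and that the eigenvalues of the layers need only avoid one explicit number. The free boundary theorem follows as well.
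\end{abstract}
\maketitle

\section{Introduction}

A magnetic field $B$ and a pressure $P$ form a magnetohydrodynamic (MHD) equilibrium with {\em fixed boundary}\/ in a bounded domain $\Om\subset\RR^3$ when
\begin{equation}\label{fixed}
\begin{aligned}
B\times\curl B+\nabla P&=0\,, &\Div B&=0 &&\text{in }\Om\,,\\
B\cdot\nu&=0\,, & P&=0 &&\text{on }\pd\Om\,,
\end{aligned}
\end{equation}
where $\nu$ is a unit normal. In the {\em free boundary}\/ problem one also asks for a tangent field $J$ on the boundary of a larger domain $\Om'\supset\overline\Om$, with area measure $dS$, and for an exterior field $B_{\rm ext}$ vanishing at infinity, such that
\begin{equation}\label{free}
\begin{aligned}
\curl B_{\rm ext}&=J\,dS\,, &\Div B_{\rm ext}&=0 &&\text{in }\RR^3\setminus\overline\Om\,,\\
B_{\rm ext}\cdot\nu&=0\,, & |B_{\rm ext}|&=|B| &&\text{on }\pd\Om\,.
\end{aligned}
\end{equation}
Our domains are {\em toroidal}, meaning that their closures are smooth solid tori.

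Grad~\cite{Grad} expected smooth equilibria with nested pressure surfaces to be symmetric, and this motivated the study of weak solutions whose pressure is a step function. Bruno and Laurence~\cite{BL} constructed such solutions near axisymmetry. Enciso, Luque and Peralta-Salas~\cite{ELP} did so far from any symmetry, by surrounding a given force-free field with thin force-free layers. Smooth counterexamples to Grad's conjecture have since been found~\cite{GLT,Landreman}, even of arbitrary knot type~\cite{EPP}. These results do not extend a prescribed force-free field, so they do not contain the theorem of~\cite{ELP}. Our purpose is to give a simpler proof of that theorem.

\subsection{Diophantine boundaries}

A {\em Beltrami field}\/ with eigenvalue $\la\in\RR$ is a solution of $\curl B=\la B$, $\Div B=0$. A Beltrami field {\em on a domain}\/ is also required to be smooth up to the boundary and tangent to it.

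We write $(t,x)$ for the points of $\TT^2=(\RR/2\pi\ZZ)^2$ and $[f]$ for the mean of a function on~$\TT^2$, and we set
\[
D_\al:=\pd_t+\al\,\pd_x\,.
\]
The number $\al$ is {\em Diophantine}, with constants $\ga\in(0,1]$ and $\tau>1$, if
\[
|q\al-p|\geq\ga q^{-\tau}\qquad\text{for all integers $p$ and $q\geq1$}\,.
\]
A torus $\Si\subset\RR^3$ is a {\em Diophantine invariant torus}\/ of~$B$ if there is a diffeomorphism $K:\TT^2\to\Si$ such that $X:=B|_\Si$ equals $K_*(\ka D_\al)$, with $\ka>0$ constant and $\al$ Diophantine. Up to reversing both angles, this is the usual requirement that the frequency vector $\om:=\ka(1,\al)$ be Diophantine. We identify $\Si$ with $\TT^2$ through~$K$ and define
\begin{gather}
\mu:=|K_t\times K_x|^{-1}\,,\qquad \nu:=\mu\,K_t\times K_x\,,\qquad Z:=X\times\nu\,,\label{frame}\\
\La:=\frac{2\,[\mu^2\,Z\cdot\nabla_X\nu]}{[\mu^2|X|^2]}\,.\label{Lambda}
\end{gather}
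Here $\nabla_X$ is the Euclidean derivative along~$X$.

In~\cite{ELP}, a toroidal domain and a Beltrami field are called {\em nondegenerate}\/ if the boundary is a Diophantine invariant torus and one further condition holds. For type~I, a certain matrix must be invertible, and we will see that it always is (Lemma~\ref{L:M}). For type~II, the condition turns out to be $\La\neq0$ (Lemma~\ref{L:II}).

\subsection{Main results}

The fixed boundary theorem reads as follows.

\begin{theorem}[Fixed boundary]\label{T:main}
Let $B_1$ be a Beltrami field with eigenvalue~$\la_1$ on a toroidal domain~$\Om_1$ with analytic boundary. Suppose that $\pd\Om_1$ is a Diophantine invariant torus of~$B_1$, and let $\La$ be the number~\eqref{Lambda}. For every $N\geq2$ and all $\la_2,\dots,\la_N\in\RR\setminus\{\La\}$, there are domains $\Om_2,\dots,\Om_N$ and a pair $(B,P)$ such that:
\begin{enumerate}
\item For $2\leq k\leq N$, $\Om_k$ has analytic boundary, is isotopic to~$\Om_1$ and contains $\overline{\Om_{k-1}}$. It is nondegenerate of type~I, with respect to the field $B_k$ below.
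\item $(B,P)$ is a piecewise analytic weak solution of~\eqref{fixed} in~$\Om_N$, and $P+\frac12|B|^2$ is continuous across $\pd\Om_1,\dots,\pd\Om_{N-1}$.
\item For $1\leq k\leq N$, on the layer $\Om_k\setminus\overline{\Om_{k-1}}$ (with $\Om_0:=\emptyset$), $B$ is a Beltrami field $B_k$ with eigenvalue~$\la_k$ and $P$ is a constant~$p_k$. Here $B_1$ is the given field and $p_1>p_2>\dots>p_N=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.1]{ELP}, which assumes the matrix condition and is stated for almost all $(\la_2,\dots,\la_N)$. Nondegeneracy in item~(1) has the meaning that it has in that paper, cf.\ the end of \cite[Section~3.2]{ELP}. The conditions of type~I involve only the boundary values of a field, and they are verified for the field of the outermost layer of~$\Om_k$. Neither proof produces a single Beltrami field on the whole of~$\Om_k$ when $k\geq2$.
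\end{remark}

The same argument gives \cite[Theorem~1.3]{ELP}:

\begin{theorem}[Free boundary]\label{T:free}
Let $B$ be a nondegenerate Beltrami field of type~II on a toroidal domain~$\Om$ with analytic boundary. Then \eqref{free} has a solution in which $\Om'$ is isotopic to~$\Om$, and $\pd\Om'$ and $J$ are analytic.
\end{theorem}

\subsection{Idea of the proof}

We keep the layer-by-layer construction of~\cite{ELP}, which builds on~\cite{BL}. Given the field $X$ on the inner side of an interface~$\Si$, there are two things to do:
\begin{itemize}
\item[(a)] Find a tangent field $X'$ on~$\Si$, with closed dual 1-form, such that $|X'|^2=|X|^2+c$ for a small constant $c>0$.
\item[(b)] Extend $X'$ to a Beltrami field near~$\Si$, and find an invariant torus of the extension that encloses~$\Si$.
\end{itemize}
In~\cite{ELP}, step~(a) is a Newton iteration for a coupled system whose unknowns are a potential, a conjugacy and three constants. Step~(b) is a second iteration, for an embedding into~$\RR^3$ and a frequency, written in a moving frame.

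We obtain both steps from the Euler--Lagrange equation of a Lagrangian $L(t,x,v)$ with one degree of freedom and $L_{vv}\neq0$. There is one scalar unknown, and there are no parameters to adjust. In~(a), $L$ is the length element of the induced metric multiplied by $(|X|^2+c)^{1/2}$. In~(b), we take the slope $v$ of the field lines as the coordinate transverse to~$\Si$, and $L$ is the flux density integrated twice in~$v$. A linear change of the angle~$x$ makes this possible whenever $\la\neq\La$.

Several ingredients are known. Problem~(a) was treated as a Hamilton--Jacobi equation in~\cite{Berk,McGann} and as a problem about geodesics in~\cite{KS}. MacKay~\cite[Section~2]{MacKay} pointed out that its shear is always positive, so that classical KAM theory yields small pressure jumps; Proposition~\ref{P:jump} is a version of his remark. For~(b), the variational nature of field lines is classical~\cite{CL}, and so is the recovery of a Lagrangian from an invariant density (Jacobi's last multiplier). The relation between shear, current and torsion in~\eqref{shear} is familiar in plasma physics~\cite{Hegna}, and the affine dependence of the twist on~$\la$ is already used in~\cite{ELP}. The method for solving the Euler--Lagrange equation is due to Moser~\cite{Moser} and Salamon--Zehnder~\cite{SZ}; see also~\cite{LM}. Our contribution is to reduce the whole construction to this one equation, and to identify the two nondegeneracy conditions.

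No KAM theorem is quoted, and no result of~\cite{ELP} is used. Besides the classical Cauchy--Kovalevskaya theorem, we cite elliptic regularity and the Herman--Yoccoz theorem. As in~\cite{ELP}, these two serve only to show that the initial data are analytic.

\subsection{Plan of the paper}

Section~\ref{S:prelim} collects three elementary lemmas. In Sections~\ref{S:fixed} and~\ref{S:free} we deduce the theorems from two propositions, which correspond to (a) and~(b). We solve the Euler--Lagrange equation in Section~\ref{S:KAM} and prove the propositions in Sections~\ref{S:jump} and~\ref{S:layer}. The appendices deal with analyticity and with the Cauchy problem for curl.

\section{Weak MHD equilibria and admissible tori}\label{S:prelim}

Set $\Pi:=B\otimes B-(P+\frac12|B|^2)I$. A piecewise smooth pair $(B,P)$ with $P=0$ on $\pd\Om$ is a {\em weak solution}\/ of~\eqref{fixed} if
\[
\int_\Om\Pi\cdot\nabla w=0\,,\qquad\int_\Om B\cdot\nabla\phi=0
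\]
for all $w\in C^1_c(\Om,\RR^3)$ and $\phi\in C^1(\overline\Om)$.

\begin{lemma}\label{L:glue}
Let $\Om_1,\dots,\Om_N$ be toroidal domains with $\overline{\Om_{k-1}}\subset\Om_k$, and let $B_k$ be a Beltrami field on $\Om_k\setminus\overline{\Om_{k-1}}$. Suppose that $|B_{k+1}|^2-|B_k|^2$ is a constant $c_k$ on $\pd\Om_k$ for each $k<N$. Then the pair given on the $k$-th layer by
\[
B:=B_k\,,\qquad P:=p_k:=\frac12\sum_{k\leq j<N}c_j
\]
is a weak solution of~\eqref{fixed} in~$\Om_N$, and $P+\frac12|B|^2$ is continuous.
\end{lemma}

\begin{proof}
Continuity holds because $p_k-p_{k+1}=c_k/2$. In each layer, $\Div B=0$ and $\Div\Pi=(\curl B)\times B=0$. On its boundary, $B\cdot\nu=0$ and $\Pi\nu=-(P+\frac12|B|^2)\nu$. Hence the boundary terms cancel when we integrate by parts layer by layer.
\end{proof}

The following objects are the data passed from one layer to the next.

\begin{definition}
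An {\em admissible torus}\/ is a pair $\cT=(K,\om)$ with the following properties. The map $K:\TT^2\to\RR^3$ is an analytic embedding, $\om=\ka(1,\al)$ with $\ka>0$ and $\al$ Diophantine, and the field $X:=K_*(\ka D_\al)$ on $\Si:=K(\TT^2)$ has closed dual form $X^\flat$ in the induced metric. We write $\cT_n\to\cT$ if $K_n\to K$ in $C^\infty$ and $\om_n\to\om$.
\end{definition}

Formula~\eqref{Lambda} defines a continuous function $\La(\cT)$. If $X$ is the restriction of a Beltrami field tangent to~$\Si$, then $X^\flat$ is automatically closed, because
\begin{equation}\label{closed}
dX^\flat=(\nu\cdot\curl B)\,dS=\la\,(\nu\cdot B)\,dS=0\,.
\end{equation}

Let $\al$ be Diophantine and let $f$ be a smooth function with $[f]=0$. We denote by $D_\al^{-1}f$ the function of zero mean with Fourier coefficients $\hat f_k/(i(k_1+\al k_2))$. The divisors are at least $\ga|k|^{-\tau}$ in modulus, where $|k|:=|k_1|+|k_2|$. Let $\|f\|_\rho$ be the supremum norm on the strip $|\Imag t|,|\Imag x|<\rho$. If $f$ is holomorphic there, then $|\hat f_k|\leq e^{-\rho|k|}\|f\|_\rho$, and summing the series gives
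\begin{equation}\label{divisors}
\|D_\al^{-1}f\|_{\rho-\de}\leq C(\ga,\tau)\,\de^{-\tau-2}\|f\|_\rho\,,\qquad 0<\de<\rho\leq1\,.
\end{equation}
Similarly, $D_\al^{-1}$ is continuous in the $C^\infty$ topology, uniformly for fixed $(\ga,\tau)$. We call a sequence {\em uniformly Diophantine}\/ if its terms are Diophantine with the same constants.

The next lemma is the usual time change. It lets us ignore the speed at which field lines are traversed.

\begin{lemma}\label{L:time}
Let $\cT=(K,\ka(1,\al))$ be admissible, and let $\al_n\to\al$ be uniformly Diophantine. Suppose that analytic embeddings $K_n$ and analytic functions $k_n>0$ converge in $C^\infty$ to $K$ and~$\ka$, and that the fields $X_n:=K_{n*}(k_nD_{\al_n})$ have closed dual forms. Then the $X_n$ are the fields of admissible tori $\cT_n\to\cT$.
\end{lemma}

\begin{proof}
Put $\ka_n:=1/[1/k_n]$, $\psi_n:=D_{\al_n}^{-1}(\ka_n/k_n-1)$ and $\Psi_n:=\id+(\psi_n,\al_n\psi_n)$. The map $\Psi_n$ is homotopic to the identity and has Jacobian $1+D_{\al_n}\psi_n=\ka_n/k_n>0$, so it is an analytic diffeomorphism of~$\TT^2$. It sends $k_nD_{\al_n}$ to $\ka_nD_{\al_n}$. Since $\ka_n\to\ka$ and $\psi_n\to0$ in~$C^\infty$, we can take $\cT_n:=(K_n\circ\Psi_n^{-1},\ka_n(1,\al_n))$.
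\end{proof}

Finally, we record three identities. We use the notation~\eqref{frame} and write $\om^\perp:=(\om_2,-\om_1)$.

\begin{lemma}\label{L:ident}
Let $\cT$ be admissible, and let $B$ be a Beltrami field with eigenvalue~$\la$, smooth up to~$\Si$ from at least one side, with $B|_\Si=X$. Then, on~$\Si$,
\begin{gather}
\nu\cdot\nabla_ZB=-Z\cdot\nabla_X\nu\,,\qquad Z\cdot\nabla_\nu B=\la|X|^2-Z\cdot\nabla_X\nu\,,\label{id1}\\
\eta\cdot\om^\perp=\mu\,Z\cdot(\eta_1K_t+\eta_2K_x)\qquad\text{for all }\eta\in\RR^2\,.\label{id2}
\end{gather}
\end{lemma}

\begin{proof}
For the first identity, differentiate $B\cdot\nu=0$ along~$Z$ and use the symmetry of the second fundamental form. The second then follows from
\[
Z\cdot\nabla_\nu B-\nu\cdot\nabla_ZB=\curl B\cdot(\nu\times Z)=\la|X|^2\,.
\]
For the third, put $Y:=\eta_1K_t+\eta_2K_x$. Then $Z\cdot Y=\nu\cdot(Y\times X)$ and $Y\times X=(\eta\cdot\om^\perp)\,\nu/\mu$.
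\end{proof}

\section{The fixed boundary problem: proof of Theorem~\ref{T:main}}\label{S:fixed}

\subsection{Nondegeneracy of type I}

Let $G$ be the matrix of the induced metric of an admissible torus in the coordinates $(t,x)$, and let $\pd f$ be the column vector $(f_t,f_x)$. Rescale $X$ so that $[|X|^2]=1$, and let $\cR$ solve $\om\cdot\pd\cR=1-|X|^2$. The additional condition for type~I in \cite[Definition~3.1]{ELP} is the invertibility of
\[
M:=4\pi^2\,\big[G^{-1}(I-\pd\cR\,\om^\top)\big]\,.
\]
Our construction does not use this matrix. We need the next lemma only for the last assertion of item~(1) in Theorem~\ref{T:main}.

\begin{lemma}\label{L:M}
The matrix $M$ is invertible for every admissible torus.
\end{lemma}

\begin{proof}
Since $X^\flat$ is closed, $G\om=a+\pd S$ with $a\in\RR^2$ and $S$ periodic. Then $|X|^2=\om\cdot a+\om\cdot\pd S$, so $\om\cdot a=1$ and $\pd\cR=-\pd S=a-G\om$. Therefore
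\[
Ma=4\pi^2\om\,,\qquad M\om^\perp=4\pi^2[G^{-1}]\,\om^\perp\,.
\]
The first vector is nonzero and orthogonal to~$\om^\perp$. The second is not orthogonal to~$\om^\perp$, as $[G^{-1}]$ is positive definite. Hence $M$ has rank two.
\end{proof}

\subsection{Adding a layer}

Steps (a) and (b) are the following two statements, which we prove in Sections~\ref{S:jump} and~\ref{S:layer}.

\begin{proposition}\label{P:jump}
Let $\cT$ be admissible and let $c_n\to0$. For large~$n$ there are admissible tori $\cT_n\to\cT$ with $\Si_n=\Si$ and $|X_n|^2=|X|^2+c_n$.
\end{proposition}

\begin{proposition}\label{P:layer}
Let $\cT$ be admissible and let $\la\neq\La(\cT)$. There is an analytic Beltrami field $B$ near~$\Si$, with eigenvalue~$\la$ and $B|_\Si=X$, and there are admissible tori $\cT_n\to\cT$ such that $\Si_n$ lies in the unbounded component of $\RR^3\setminus\Si$ and $B|_{\Si_n}=X_n$.
\end{proposition}

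For large~$n$, the surface $\Si_n$ in Proposition~\ref{P:layer} is a small normal graph over~$\Si$. It therefore encloses~$\Si$, the two surfaces bound isotopic domains, and $B$ is a Beltrami field on the shell between them.

\subsection{End of the proof}

Call an admissible torus {\em good}\/ if $\La(\cT)\notin\{\la_2,\dots,\la_N\}$. This is an open condition. By hypothesis and Lemma~\ref{L:analytic}, the restriction of $B_1$ to $\pd\Om_1$ is the field of a good torus.

Suppose that the same is true of $B_k$ on $\pd\Om_k$, for some $k<N$. Proposition~\ref{P:jump} gives a constant $c_k>0$ and a good torus with surface $\pd\Om_k$ whose field $X'$ satisfies $|X'|^2=|B_k|^2+c_k$. We apply Proposition~\ref{P:layer} to this torus with $\la=\la_{k+1}$. We obtain a domain $\Om_{k+1}\supset\overline{\Om_k}$ isotopic to~$\Om_k$, and a Beltrami field $B_{k+1}$ on $\Om_{k+1}\setminus\overline{\Om_k}$ with eigenvalue $\la_{k+1}$. This field equals $X'$ on $\pd\Om_k$, and its restriction to $\pd\Om_{k+1}$ is again the field of a good torus.

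After $N-1$ steps, Lemma~\ref{L:glue} gives items (2) and~(3), and Lemma~\ref{L:M} completes item~(1). \qed

\section{The free boundary problem: proof of Theorem~\ref{T:free}}\label{S:free}

By Lemma~\ref{L:analytic}, $B|_{\pd\Om}$ is the field of an admissible torus. Let $A$ and $A'$ be the vectors of components, in the basis $K_t,K_x$, of the tangential part of $-\mu(\nabla B+\nabla B^\top)\nu$ and of $Z/\mu$, respectively. The additional condition for type~II in \cite[Definitions~4.1 and~6.1]{ELP} is
\begin{equation}\label{typeII}
[A\cdot\om^\perp]+\la\,[\mu^2A'\cdot\om^\perp]\neq0\,,
\end{equation}
where $\la$ is the eigenvalue of~$B$.

\begin{lemma}\label{L:II}
Condition~\eqref{typeII} holds if and only if $\La\neq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:ident}, $A\cdot\om^\perp=\mu^2(2Z\cdot\nabla_X\nu-\la|X|^2)$ and $A'\cdot\om^\perp=|X|^2$. So the left-hand side of~\eqref{typeII} is the numerator of~\eqref{Lambda}.
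\end{proof}

We may thus apply Proposition~\ref{P:layer} with eigenvalue zero. It gives an analytic domain $\Om'\supset\overline\Om$ isotopic to~$\Om$, and an analytic field $h$ on $\overline{\Om'}\setminus\Om$ with $\curl h=0$ and $\Div h=0$. This field is tangent to $\pd\Om'$ and equals $B$ on $\pd\Om$. Let $B_{\rm ext}$ be its extension by zero outside~$\Om'$. Integrating by parts, we see that \eqref{free} holds with $J:=h\times\nu'$, where $\nu'$ is the outer unit normal of~$\Om'$. \qed

\section{A KAM theorem for scalar Lagrangians}\label{S:KAM}

\subsection{Statement of the result}

Let $L(t,x,v)$ be real analytic on the product of $\TT^2$ and an interval containing~$\al$. For a $C^1$-small function $u$ on~$\TT^2$ we set
\[
j_u(t,x):=(t,\;x+u,\;\al+D_\al u)\,,\qquad E_{L,\al}(u):=D_\al(L_v\circ j_u)-L_x\circ j_u\,.
\]
The equation $E_{L,\al}(u)=0$ says that the torus $j_u(\TT^2)$ is filled with extremals of~$L$ of mean slope~$\al$. We will use it through the Poincar\'e--Cartan form
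\[
\theta_L:=L\,dt+L_v\,(dx-v\,dt)\,.
\]
With $\ell:=1+u_x$, we have $j_u^*\theta_L=(L\circ j_u)\,dt+\ell\,(L_v\circ j_u)(dx-\al\,dt)$. The differential of this form is $\big(D_\al(\ell L_v)-\ell L_x-L_vD_\al\ell\big)\,dt\wedge dx$, where $L_v$ and $L_x$ are composed with~$j_u$. In other words,
\begin{equation}\label{key}
j_u^*\,d\theta_L=\ell\,E_{L,\al}(u)\,dt\wedge dx\,.
\end{equation}
In particular, $\ell\,E_{L,\al}(u)$ always has zero mean.

\begin{theorem}\label{T:KAM}
Let $\al_n\to\al$ be uniformly Diophantine. Let $L_n$ and $L$ be holomorphic on a fixed complex neighborhood of $\TT^2\times\{\al\}$ and real for real arguments, with $L_n\to L$ uniformly. Assume that $L_{vv}$ does not vanish on $\TT^2\times\{\al\}$ and that $E_{L,\al}(0)=0$. Then, for large~$n$, there are real analytic functions $u_n$ such that $E_{L_n,\al_n}(u_n)=0$ and $u_n\to0$ in $C^\infty(\TT^2)$.
\end{theorem}

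\subsection{Proof of Theorem~\ref{T:KAM}}

We follow the method of~\cite{Moser,SZ,LM}. Fix $r\in(0,1]$ so small that, on the set
\[
U:=\{|\Imag t|,\ |\Imag x|,\ |v-\al_n|\leq2r\}\,,
\]
the function $1/\pd_v^2L_n$ and the derivatives of $L_n$ of order at most three are bounded uniformly for large~$n$. By hypothesis, $\ep_0:=\|E_{L_n,\al_n}(0)\|_r$ tends to zero as $n\to\infty$. From now on we write $L$, $D$, $E$ for $L_n$, $D_{\al_n}$, $E_{L_n,\al_n}$. The constants $C$ do not depend on~$n$, all functions are real on~$\TT^2$, and
\[
\|f\|'_\rho:=\|f\|_\rho+\|f_x\|_\rho+\|Df\|_\rho\,.
\]

\subsubsection*{The Newton step}
Let $0<4\de<\rho\leq r$, and suppose that $\|u\|_\rho'\leq r/2$ and $\|E(u)\|_\rho\leq\ep$. The linearization of~$E$ at~$u$ is
\[
E'(u)h=D(L_{vv}Dh)+\big(D(L_{xv})-L_{xx}\big)h\,,
\]
with the derivatives of~$L$ composed with~$j_u$. Differentiating $E(u)$ in~$x$ gives $E'(u)\ell=\pd_xE(u)$. Hence, for any function~$w$,
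\begin{equation}\label{factor}
\ell\,E'(u)(\ell w)-\ell w\,\pd_xE(u)=D(a\,Dw)\,,\qquad a:=\ell^2\,L_{vv}\circ j_u\,.
\end{equation}
Both $\|a\|_\rho$ and $\|1/a\|_\rho$ are at most~$C$. As $a$ has constant sign on~$\TT^2$, we also have $|[1/a]|\geq1/C$. Since $[\ell E(u)]=0$, we may define
\[
g:=-D^{-1}\big(\ell E(u)\big)\,,\qquad w:=D^{-1}\bigg(\frac1a\Big(g-\frac{[g/a]}{[1/a]}\Big)\bigg)\,,\qquad h:=\ell w\,.
\]
Then $D(a\,Dw)=-\ell E(u)$, and \eqref{factor} becomes $E(u)+E'(u)h=w\,\pd_xE(u)$. Two applications of~\eqref{divisors} and the Cauchy estimate give
\begin{equation}\label{step1}
\|w\|_{\rho-2\de}\leq C\de^{-2\tau-4}\ep\,,\qquad\|h\|'_{\rho-3\de}\leq C\de^{-2\tau-5}\ep\,.
\end{equation}
Assume that $\|h\|'_{\rho-3\de}\leq r/2$. On the strip of width $\rho-3\de$, the segment from $j_u$ to $j_{u+h}$ then stays in~$U$, and
\[
E(u+h)=w\,\pd_xE(u)+DR_1-R_2\,,
\]
where the Taylor remainders $R_1$ of $L_v$ and $R_2$ of $L_x$ are bounded by $C(\|h\|'_{\rho-3\de})^2$. By the Cauchy estimate again,
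\begin{equation}\label{step2}
\|E(u+h)\|_{\rho-4\de}\leq C\de^{-\si}\ep^2\,,\qquad\si:=4\tau+11\,.
\end{equation}

\subsubsection*{Convergence}
We start from $u=0$ and $\rho_0:=r$, and we perform the $i$-th step with
\[
\de_i:=2^{-i-4}r\,,\qquad\ep_i:=2^{-\si i}\ep_0\,,\qquad\rho_{i+1}:=\rho_i-4\de_i>r/2\,.
\]
By~\eqref{step1}, the $i$-th correction satisfies $\|h\|'_{\rho_i-3\de_i}\leq C2^{-i}\ep_0$. For small~$\ep_0$, these bounds add up to less than~$r/2$. By~\eqref{step2}, the new error is at most
\[
C\de_i^{-\si}\ep_i^2=C\de_0^{-\si}\ep_0\,\ep_i\leq\ep_{i+1}\,,
\]
again for small~$\ep_0$. By induction, the hypotheses of every step hold when $n$ is large. The sum $u_n$ of the corrections satisfies $E(u_n)=0$ and $\|u_n\|_{r/2}\leq C\ep_0\to0$. \qed

\section{Pressure jumps via geodesics: proof of Proposition~\ref{P:jump}}\label{S:jump}

We identify $\Si$ with $\TT^2$ and use the induced metric. For small~$c$, consider
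\[
L^c(t,x,v):=(|X|^2+c)^{1/2}\,|W|\,,\qquad W:=\pd_t+v\,\pd_x\,.
\]
This function is jointly analytic in $(c,t,x,v)$, and $L^0_{vv}=|X|\,|W|^{-3}\det G>0$. Its Poincar\'e--Cartan form is
\begin{equation}\label{hilbert}
\theta_{L^c}=(|X|^2+c)^{1/2}\,\frac{W^\flat}{|W|}\,,
\end{equation}
as one sees by evaluating both sides on $W$ and~$\pd_x$. In particular $j_0^*\theta_{L^0}=X^\flat$ is closed, so $E_{L^0,\al}(0)=0$ by~\eqref{key}. Theorem~\ref{T:KAM}, with $L_n:=L^{c_n}$ and $\al_n:=\al$, gives solutions $u_n\to0$.

For large~$n$, $\Phi_n(t,x):=(t,x+u_n)$ is an analytic diffeomorphism. Put
\[
W_n:=\Phi_{n*}D_\al\,,\qquad X_n:=(|X|^2+c_n)^{1/2}\,\frac{W_n}{|W_n|}\,,
\]
so that $|X_n|^2=|X|^2+c_n$. The value of $W_n$ at $\Phi_n(t,x)$ is the value of $W$ at $j_{u_n}(t,x)$. Thus \eqref{hilbert} gives $\Phi_n^*X_n^\flat=j_{u_n}^*\theta_{L_n}$, which is closed by~\eqref{key}. Finally, $X_n=\Phi_{n*}(k_nD_\al)$ with $\Phi_n\to\id$ and $k_n\to|X|/|D_\al|=\ka$ in~$C^\infty$, so Lemma~\ref{L:time} applies. \qed

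\section{Field lines as extremals: proof of Proposition~\ref{P:layer}}\label{S:layer}

Let $B$ be the analytic Beltrami field near~$\Si$ with eigenvalue~$\la$ and $B|_\Si=X$ given by Lemma~\ref{L:CK}.

\subsection{The slope as a coordinate}

The map $(t,x,y)\mapsto K+y\mu\nu$ defines analytic coordinates near~$\Si$. On $y=0$ its Jacobian is~1 and the components $(B^t,B^x,B^y)$ of~$B$ are $(\ka,\ka\al,0)$. Hence $\Div B=0$ gives $\pd_yB^y=0$ on~$\Si$, and
\[
V:=\frac{B}{B^t}=\pd_t+\big(\al+yf(t,x)+O(y^2)\big)\pd_x+O(y^2)\,\pd_y\,.
\]
Here $f=-\ka^{-2}\,\eta\cdot\om^\perp$, with $\eta:=(\pd_yB^t,\pd_yB^x)|_{y=0}$. The vector $\eta_1K_t+\eta_2K_x$ is the Lie bracket of $\pd_y$ and~$B$ on~$\Si$, which equals $\mu\nabla_\nu B-\nabla_X(\mu\nu)$. So Lemma~\ref{L:ident} yields
\begin{equation}\label{shear}
f=\frac{\mu^2}{\ka^2}\big(2Z\cdot\nabla_X\nu-\la|X|^2\big)\,,\qquad T:=[f]=\frac{[\mu^2|X|^2]}{\ka^2}\,(\La-\la)\neq0\,.
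\end{equation}
We replace $f$ by its mean, as in the first step of a Birkhoff normal form. Set
\[
\tilde x:=x+y\,D_\al^{-1}(T-f)\,,\qquad v:=V(\tilde x)=\al+Ty+O(y^2)\,.
\]
Since $T\neq0$, $(t,\tilde x,v)$ are analytic coordinates near $\Si=\{v=\al\}$, and $\tilde x=x$ on~$\Si$. We use these coordinates from now on and drop the tilde. By construction,
\[
V=\pd_t+v\,\pd_x+F\,\pd_v
\]
for some function~$F$.

\subsection{The Lagrangian}

The flux form $\be:=\iota_B\mathrm{vol}$ is closed, and its kernel is spanned by~$V$. The 1-form $\iota_{\pd_v}\be$ is therefore nowhere zero, and it annihilates $V$ and~$\pd_v$. Hence
\[
\iota_{\pd_v}\be=m\,(dx-v\,dt)
\]
for a nowhere vanishing analytic function~$m$. Define
\[
L(t,x,v):=\int_\al^v(v-s)\,m(t,x,s)\,ds\,.
\]
Then $L_{vv}=m\neq0$. Moreover $L=L_v=0$ on~$\Si$, so $j_0^*\theta_L=0$ and $E_{L,\al}(0)=0$. We claim that
\begin{equation}\label{flux}
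\be=d\theta_L\,.
\end{equation}
Indeed, $\iota_{\pd_v}d\theta_L=L_{vv}(dx-v\,dt)=\iota_{\pd_v}\be$. The closed form $\be-d\theta_L$ is thus a multiple of $dt\wedge dx$ with coefficient independent of~$v$. Its pullback to~$\Si$ is zero because $B$ is tangent to~$\Si$, so this coefficient vanishes.

\subsection{The invariant tori}

Fix a sign and let $\al_n:=\al\pm1/n$. This sequence is uniformly Diophantine. To see this, let $\ga,\tau$ be the constants of~$\al$. If $n\geq2q^{1+\tau}/\ga$, then $|q\al_n-p|\geq\ga q^{-\tau}-q/n\geq\frac12\ga q^{-\tau}$. Otherwise,
\[
|q\al_n-p|=\frac{|nq\al-(np\mp q)|}{n}\geq\frac{\ga}{n^{1+\tau}q^{\tau}}\geq\ga\Big(\frac\ga2\Big)^{1+\tau}q^{-\tau-(1+\tau)^2}\,.
\]

Theorem~\ref{T:KAM}, with $L_n:=L$, now gives solutions $u_n\to0$. Let $K_n$ be the embedding $(t,\,x+u_n,\,\al_n+D_{\al_n}u_n)$, regarded as a map into~$\RR^3$, and let $\Si_n$ be its image. Then $K_n\to K$ in~$C^\infty$. By \eqref{key} and~\eqref{flux} we have $K_n^*\be=0$, which means that $B$ is tangent to~$\Si_n$.

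The surface $\Si_n$ is a graph over $(t,x)$, and its tangent fields $V$ and $K_{n*}D_{\al_n}$ both have $(t,x)$-components $(1,v)$. They are therefore equal, and
\[
B|_{\Si_n}=K_{n*}(k_nD_{\al_n})\,,\qquad k_n:=B^t\circ K_n\to\ka\quad\text{in }C^\infty\,.
\]
By~\eqref{closed} and Lemma~\ref{L:time}, these are the fields of admissible tori $\cT_n\to\cT$.

It remains to locate~$\Si_n$. Along the lifted orbits of~$V$, the ratio $x/t$ tends to $\al_n$ on~$\Si_n$ and to $\al$ on~$\Si$, so these invariant surfaces are disjoint. Hence $(v-\al)\circ K_n$ never vanishes, and it has the sign of its mean $\pm1/n$. One of the two choices of sign puts $\Si_n$ outside~$\Si$. \qed

\appendix

\section{Analyticity of the initial torus}

We use two classical results.
\begin{itemize}
\item A smooth solution of a linear elliptic system with complementing boundary conditions is analytic up to the boundary if the coefficients, the data and the boundary are analytic \cite[Sections~6.6--6.7]{Morrey}.
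\item An orientation-preserving analytic circle diffeomorphism with Diophantine rotation number is analytically conjugate to a rotation~\cite{Herman,Yoccoz}.
\end{itemize}

\begin{lemma}\label{L:analytic}
Let $B$ be a Beltrami field on a toroidal domain with analytic boundary~$\Si$. If $\Si$ is a Diophantine invariant torus of~$B$, with parametrization~$K$ and frequency~$\om$, then $(K,\om)$ is admissible.
\end{lemma}

\begin{proof}
In view of~\eqref{closed}, we only have to show that $K$ is analytic. The field solves $\Delta B+\la^2B=0$, with $B\cdot\nu=0$ and $(\curl B-\la B)\times\nu=0$ on~$\Si$. In the half-space $z_3>0$, the principal parts of these boundary conditions are $B_3=0$ and $\pd_3B_j=\pd_jB_3$ for $j=1,2$. A decaying mode $b\,e^{i\xi\cdot(z_1,z_2)-|\xi|z_3}$ satisfies them only if $b=0$. This is the complementing condition, so $X=B|_\Si$ is analytic.

Choose an analytic circle in~$\Si$ that is $C^1$-close to $K(\{t=0\})$. It is transverse to~$X$, and it has a smooth parametrization
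\[
\Gamma(s):=K\big(g(s),\,s+\al g(s)\big)
\]
with $g$ small and periodic. The return map of~$X$ to this circle is analytic, and it reads $s\mapsto s+2\pi\al$. A conjugacy to an irrational rotation is unique up to rotations, so $\Gamma$ is analytic by the second result above. Hence the return time $\ka^{-1}\big(2\pi+g(s+2\pi\al)-g(s)\big)$ is analytic in~$s$. As $\al$ is Diophantine, the Fourier coefficients of~$g$ decay exponentially, and $g$ is analytic. Finally, $K(t,s+\al t)$ is the image of $\Gamma(s)$ under the flow of~$X$ at time $(t-g(s))/\ka$, so $K$ is analytic.
\end{proof}

\section{The Cauchy problem for Beltrami fields}

The following fact goes back to~\cite{EP}. We include a proof.

\begin{lemma}\label{L:CK}
Let $X$ be an analytic tangent field on an analytic torus $\Si\subset\RR^3$, with $dX^\flat=0$. For each $\la\in\RR$ there is an analytic Beltrami field $B$ near~$\Si$ with eigenvalue~$\la$ and $B|_\Si=X$.
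\end{lemma}

\begin{proof}
Let $s$ be the signed distance to~$\Si$ and put $\nu:=\nabla s$. In the system
\[
(\Div B)\,\nu-\nu\times(\curl B-\la B)=0\,,
\]
the terms with a normal derivative add up to $(\nu\cdot\pd_sB)\nu-\nu\times(\nu\times\pd_sB)=\pd_sB$. By the Cauchy--Kovalevskaya theorem, the system has a unique analytic solution near~$\Si$ with $B|_\Si=X$. Its normal and tangential parts say that $\Div B=0$ and that $\curl B-\la B=g\nu$ for some function~$g$. Taking the divergence, we get $\pd_sg+g\,\Delta s=0$. On~$\Si$ we have $g=\nu\cdot\curl B$, which vanishes because $dX^\flat=0$. Hence $g=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berk} H.L. Berk, J.P. Freidberg, X. Llobet, P.J. Morrison, J.A. Tataronis, Existence and calculation of sharp boundary magnetohydrodynamic equilibrium in three-dimensional toroidal geometry, Phys. Fluids 29 (1986) 3281--3290.

\bibitem{BL} O.P. Bruno, P. Laurence, Existence of three-dimensional toroidal MHD equilibria with nonconstant pressure, Comm. Pure Appl. Math. 49 (1996) 717--764.

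\bibitem{CL} J.R. Cary, R.G. Littlejohn, Noncanonical Hamiltonian mechanics and its application to magnetic field line flow, Ann. Physics 151 (1983) 1--34.

\bibitem{ELP} A. Enciso, A. Luque, D. Peralta-Salas, MHD equilibria with nonconstant pressure in nondegenerate toroidal domains, J. Eur. Math. Soc. 27 (2025) 2251--2291. Numbering as in arXiv:2104.08149.

\bibitem{EPP} A. Enciso, J. Pe\~nafiel-Tom\'as, D. Peralta-Salas, Counterexamples to Grad's conjecture of any knot type, arXiv:2611.21574.

\bibitem{EP} A. Enciso, D. Peralta-Salas, Knots and links in steady solutions of the Euler equation, Ann. of Math. 175 (2012) 345--367.

\bibitem{GLT} J. G\'omez-Serrano, L. Liehr, M.A. Taylor, Counterexamples to Grad's conjecture, arXiv:2609.24739.

\bibitem{Grad} H. Grad, Toroidal containment of a plasma, Phys. Fluids 10 (1967) 137--154.

\bibitem{Hegna} C.C. Hegna, Local three-dimensional magnetostatic equilibria, Phys. Plasmas 7 (2000) 3921--3928.

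\bibitem{Herman} M.R. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, Publ. Math. IH\'ES 49 (1979) 5--233.

\bibitem{KS} R. Kaiser, A. Salat, Surface current equilibria from a geometric point of view, Phys. Plasmas 1 (1994) 281--295.

\bibitem{Landreman} M. Landreman, Analytic toroidal 3D MHD equilibria and steady Euler flows with invariant surfaces, arXiv:2609.26742.

\bibitem{LM} M. Levi, J. Moser, A Lagrangian proof of the invariant curve theorem for twist mappings, Proc. Sympos. Pure Math. 69 (2001) 733--746.

\bibitem{MacKay} R.S. MacKay, Invariant tori for the pressure-jump Hamiltonian, arXiv:2501.10353.

\bibitem{McGann} M. McGann, S.R. Hudson, R.L. Dewar, G. von Nessi, Hamilton--Jacobi theory for continuation of magnetic field across a toroidal surface supporting a plasma pressure discontinuity, Phys. Lett. A 374 (2010) 3308--3314.

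\bibitem{Morrey} C.B. Morrey, {\em Multiple Integrals in the Calculus of Variations}, Springer, New York, 1966.

\bibitem{Moser} J. Moser, A stability theorem for minimal foliations on a torus, Ergodic Theory Dynam. Systems 8$^*$ (1988) 251--281.

\bibitem{SZ} D. Salamon, E. Zehnder, KAM theory in configuration space, Comment. Math. Helv. 64 (1989) 84--132.

\bibitem{Yoccoz} J.-C. Yoccoz, Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne, Ann. Sci. \'Ecole Norm. Sup. 17 (1984) 333--359.

\end{thebibliography}

\end{document}
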